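\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}

\title{Wolff's exponent in finite fields by counting points on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman, Erdo\u{g}an, Hart, Iosevich and Koh (\cite{CEHIK}) proved that a set $E\subset\F_q^2$ with $|E|\ge q^{4/3}$ determines a positive proportion of all distances, their proportion being roughly $\frac{1}{1+\sqrt3}$. We give a short proof which uses no characters, eigenvalues or restriction estimates. Its one tool is the formula for the variance of the number of points of a set on a line, applied to $E$ and to the intersections of $E$ with its translates. The same argument handles pinned distances and raises the proportion to $\frac12-o(1)$, which is best possible.
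\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distance problems of Erd\H os and Falconer ask how the size of a subset of Euclidean space, measured by cardinality or by dimension, controls the size of its distance set. Their finite field version goes back to Bourgain, Katz and Tao (\cite{BKT}). Let $q$ be an odd prime power, and for $E\subset\F_q^2$ put
$$\Delta(E)=\{\|x-y\|:x,y\in E\},\qquad \|x\|=x\cdot x=x_1^2+x_2^2.$$
One wants to know how large $E$ must be for $\Delta(E)$ to fill a positive proportion of $\F_q$. A recurring difficulty is that distinct points may be at distance zero when $q\equiv1\pmod 4$.

Iosevich and Rudnev (\cite{IR}) showed that $|E|\ge Cq^{3/2}$ is enough. Chapman, Erdo\u{g}an, Hart, Iosevich and Koh (\cite{CEHIK}) lowered the exponent to $\frac43$, the value obtained by Wolff (\cite{W}) in the Euclidean plane. They used Gauss sums to pass to circular averages of $|\widehat E|^2$, and bounded these by the $L^2\to L^4$ extension theorem for circles. Bennett, Hart, Iosevich, Pakianathan and Rudnev (\cite{BHIPR}) replaced the Gauss sums by a group action. Their proof retains the extension estimate, and prunes the set when $q\equiv 1\pmod 4$.

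Hanson, Lund and Roche-Newton (\cite{HLR}) reached the exponent $\frac43$ for pinned distances by means of perpendicular bisectors and spectral graph theory. More recently, Zhang (\cite{Z}) and Pham and Xue (\cite{PX}) recovered the exponent as the planar case of results in even dimensions, by linear programming with Kloosterman sums and by extension theory respectively. Smaller exponents are available over prime fields (\cite{MPPRS}, \cite{PSTX}), but an example of Murphy and Petridis (\cite{MP19}) limits what can hold in general fields.

The work closest to the present paper is \cite{HLR}, and we keep its outline. Distances are controlled by isosceles triangles, and these by the bisector energy, a quantity introduced by Lund, Sheffer and de Zeeuw (\cite{LSZ}). The main work in \cite{HLR} is the bound on this energy. There one counts the factorizations of rigid motions into two reflections, estimates the eigenvalues of a graph on segments in each residue class of $q$ modulo $4$, and applies the expander mixing lemma. Our contribution is the observation that such a bound follows in a few lines from the variance of line counts of the sets $E\cap(E-u)$. As in Murphy, Petridis, Pham, Rudnev and Stevens (\cite{MPPRS}), we close the argument by bounding the number of pairs of equal distances by the number of isosceles triangles itself. No result from these papers is assumed below.

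\section{Statement of Results}

\subsection{Wolff's exponent in finite fields}
Our goal is the following theorem.

\begin{theorem}[Theorem 2.2 in \cite{CEHIK}]\label{wolff}
Let $E\subset\F_q^2$ with $|E|\ge q^{4/3}$. If $q\equiv3\pmod4$, then $|\Delta(E)|>q/(1+\sqrt3)$. If $q\equiv1\pmod 4$ is sufficiently large, then $|\Delta(E)|>\varepsilon_q q$, where
$$\varepsilon_q=\frac{(1-2q^{-1})^2}{1+\sqrt3-\sqrt3q^{-2/3}}.$$
\end{theorem}

\subsection{Pinned distances}
For $z\in E$ let $\Delta_z(E)=\{\|x-z\|:x\in E\}$. The argument proves a stronger statement.

\begin{theorem}\label{pinned}
Let $q$ be odd and let $E\subset\F_q^2$ with $|E|\ge q^{4/3}$. Then
$$\frac1{|E|}\sum_{z\in E}|\Delta_z(E)|>\frac q2-2q^{2/3}.$$
If $q\equiv3\pmod4$, the left-hand side is also greater than $\frac{3q}{8}$.
\end{theorem}

Theorem \ref{wolff} follows at once. Indeed, $\Delta_z(E)\subset\Delta(E)$ and $\frac38>\frac1{1+\sqrt3}$, while for $q\ge2^{12}$ we have $\frac12-2q^{-1/3}\ge\frac38>\varepsilon_q$. Section \ref{sharp} shows that the constant $\frac12$ cannot be increased.

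\section{Lines in the finite plane}

A \emph{direction} is one of the $q+1$ one-dimensional subspaces $L$ of $\F_q^2$. We write $\ell\parallel L$ if the line $\ell$ is one of the $q$ translates of $L$. For $A\subset\F_q^2$ set
$$D_A(\ell)=|A\cap\ell|-\frac{|A|}q.$$
Since $\sum_{\ell\parallel L}D_A(\ell)=0$, any two sets $A,A'$ satisfy
\begin{equation}\label{split}
\sum_{\ell\parallel L}|A\cap\ell|\,|A'\cap\ell|=\frac{|A||A'|}q+\sum_{\ell\parallel L}D_A(\ell)D_{A'}(\ell).
\end{equation}
The next identity is well known; see for instance \cite{MP16}.

\begin{lemma}\label{variance}
For every $A\subset\F_q^2$, the sum of $D_A(\ell)^2$ over all lines equals $q|A|-|A|^2/q$.
\end{lemma}

\begin{proof}
Two distinct points lie on one line and each point lies on $q+1$ lines, so $\sum_\ell|A\cap\ell|^2=|A|^2+q|A|$. Now sum (\ref{split}), with $A'=A$, over the $q+1$ directions.
\end{proof}

A direction $L$, and each of its translates, is called \emph{isotropic} if $\|\cdot\|$ vanishes on $L$, or equivalently if $L^\perp=L$. There are two isotropic directions if $q\equiv1\pmod4$ and none if $q\equiv3\pmod4$. For non-isotropic $L$ we have $\F_q^2=L\oplus L^\perp$, and we let $\rho_L$ be the reflection which acts as $-1$ on $L$ and as $1$ on $L^\perp$. It preserves $\|\cdot\|$, and
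\begin{equation}\label{reflect}
u'=\rho_Lu\quad\Longleftrightarrow\quad u-u'\in L\ \text{ and }\ u+u'\in L^\perp.
\end{equation}
In particular, for $u\ne0$ the pair $(u,\rho_Lu)$ determines $L$, because $u-\rho_Lu$ and $u+\rho_Lu$ cannot both vanish.

The \emph{bisector} of two distinct points $x,x'$ is the line
$$\{z:\|x-z\|=\|x'-z\|\}=\{z:(2z-x-x')\cdot(x-x')=0\},$$
which passes through their midpoint and is orthogonal to $x-x'$. If $\|x-x'\|=0$, it is the isotropic line through $x$ and $x'$. Otherwise it is non-isotropic.

\section{Proof of Theorem \ref{pinned} - Wolff's exponent}

Throughout this section $n=|E|\ge q^{4/3}$. We use the counting functions
$$\nu_z(t)=|\{x\in E:\|x-z\|=t\}|,\qquad \nu(t)=\sum_{z\in E}\nu_z(t),$$
and we let $b(\ell)$ be the number of pairs $(x,x')\in E^2$ with $\|x-x'\|\ne0$ whose bisector is $\ell$.

\subsection{Lemmas for the proof of Theorem \ref{pinned}}
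The first lemma is the heart of the matter. It corresponds to the spectral estimate in Section 3 of \cite{HLR}.

\begin{lemma}\label{energy}
We have
$$\sum_\ell b(\ell)^2\le\frac1q\sum_{t\ne0}\nu(t)^2+qn^2+n\nu(0).$$
\end{lemma}

\begin{proof}
The left-hand side counts quadruples $(x,x',y,y')\in E^4$ in which $(x,x')$ and $(y,y')$ have the same non-isotropic bisector. Let $L$ be the direction orthogonal to it, and put $u=y-x$ and $u'=y'-x'$. Both $x-x'$ and $y-y'$ span $L$, so $u-u'\in L$. Both midpoints lie on the bisector, so $u+u'\in L^\perp$. Thus $u'=\rho_Lu$ by (\ref{reflect}). In particular $x,y,x'$ determine $y'$, so at most $n\nu(0)$ quadruples have $\|u\|=0$.

To count the others, let $E_u=E\cap(E-u)$, and note that $\sum_{\|u\|=t}|E_u|=\nu(t)$. Once $L$ and $u$ are fixed, a quadruple is determined by the points $x\in E_u$ and $x'\in E_{\rho_Lu}$, which lie on a common line $\ell\parallel L$. By (\ref{split}), the number of quadruples with $\|u\|\neq0$ is therefore at most
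$$\frac1q\sum_{L,u}|E_u|\,|E_{\rho_Lu}|+\sum_{L,u}\sum_{\ell\parallel L}D_{E_u}(\ell)D_{E_{\rho_Lu}}(\ell)=I+II,$$
where $L$ runs over the non-isotropic directions and $u$ over the vectors with $\|u\|\neq0$.

The pair $(u,\rho_Lu)$ determines $L$, and its two entries have the same norm. Hence
$$I\le\frac1q\sum_{\|u\|=\|u'\|\ne0}|E_u||E_{u'}|=\frac1q\sum_{t\ne0}\nu(t)^2.$$
In $II$ we bound each product by half the sum of the squares of its factors. Since $\rho_L$ permutes the vectors $u$, Lemma \ref{variance} gives
$$II\le\sum_u\sum_\ell D_{E_u}(\ell)^2\le q\sum_u|E_u|\le qn^2.\qedhere$$
\end{proof}

The second lemma says that zero distances use up variance. It lets us treat all odd $q$ together. Let $V$ be the sum of $D_E(\ell)^2$ over the non-isotropic lines.

\begin{lemma}\label{zero}
We have $V\le qn$ and $V+\nu(0)\le qn+n^2/q$.
\end{lemma}

\begin{proof}
Both bounds follow from Lemma \ref{variance} once we know that
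$$\nu(0)\le\frac{2n^2}q+\sum_{\ell\text{ isotropic}}D_E(\ell)^2.$$
If $q\equiv3\pmod4$, this holds because $\nu(0)=n$. If $q\equiv1\pmod4$, the right-hand side equals $\sum_{\ell\text{ isotropic}}|E\cap\ell|^2$ by (\ref{split}), and any two points at distance zero share an isotropic line.
\end{proof}

\subsection{The complete proof of Theorem \ref{pinned}}
Consider the number of isosceles triangles,
$$T=\sum_{z\in E}\sum_{t\ne0}\nu_z(t)^2=|\{(z,x,x')\in E^3:\|x-z\|=\|x'-z\|\ne0\}|.$$
At most $n^2$ of these triples have $x=x'$. In the others $z$ lies on the bisector of $x$ and $x'$. This line contains a point $z$ with $\|x-z\|\ne0$, so it is not an isotropic line through $x$, and therefore $\|x-x'\|\ne0$. Put $B=\sum_\ell b(\ell)^2$. Using $\sum_\ell b(\ell)\le n^2$ and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{T}
T\le n^2+\sum_\ell\Big(\frac nq+D_E(\ell)\Big)b(\ell)\le n^2+\frac{n^3}q+\sqrt{VB}.
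\end{equation}
The Cauchy-Schwarz inequality in $z$ also gives $\sum_{t\ne0}\nu(t)^2\le nT$. By Lemmas \ref{energy} and \ref{zero} and the inequality of arithmetic and geometric means,
\begin{equation}\label{VB}
VB\le \frac{VnT}{q}+nV\big(\nu(0)+qn\big)\le n^2T+n\Big(qn+\frac{n^2}{2q}\Big)^2.
\end{equation}

It remains to solve for $T$. Write $T=Kn^2$ and $n=\mu q$. The hypothesis $n\ge q^{4/3}$ says that $q^2/n\le\mu^2$. It also gives $\mu\ge\frac32$, since $n\ge5$ when $q=3$. As $n\le q^2$, (\ref{T}) and (\ref{VB}) yield
$$K-\mu-1\le\sqrt{K+\frac{q^2}n+1+\frac n{4q^2}}\le\sqrt{K+\mu^2+\frac54}.$$
If $K>\mu+1$, squaring gives $(K-\mu-\frac32)^2\le\mu^2+\mu+\frac52\le(\mu+1)^2$. So in every case
\begin{equation}\label{K}
T\le\Big(2\mu+\frac52\Big)n^2.
\end{equation}

The sum $\sum_{z\in E}\sum_{t\ne0}\nu_z(t)=n^2-\nu(0)$ has $\sum_{z\in E}(|\Delta_z(E)|-1)$ non-zero terms. The Cauchy-Schwarz inequality and (\ref{K}) now show that
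\begin{equation}\label{final}
\frac1n\sum_{z\in E}|\Delta_z(E)|\ge1+\frac{(n^2-\nu(0))^2}{nT}\ge1+\frac{n-2\nu(0)/n}{2\mu+\frac52}.
\end{equation}
By Lemma \ref{zero} we have $\nu(0)/n\le q+\mu$. Since $\mu\ge q^{1/3}$, the right-hand side of (\ref{final}) exceeds
$$\frac{q(\mu-2)}{2\mu+\frac52}=\frac q2-\frac{13q}{8\mu+10}>\frac q2-2q^{2/3}.$$
If $q\equiv3\pmod4$, then $\nu(0)=n$, and the right-hand side of (\ref{final}) exceeds
$$\frac{(q+2)\mu}{2\mu+\frac52}\ge\frac{q(q+2)}{2q+\frac52q^{2/3}}>\frac{3q}8,$$
where the last step uses $\frac52q^{2/3}<(16q^2)^{1/3}\le\frac13(q+q+16)$. This proves Theorem \ref{pinned}, and with it Theorem \ref{wolff}. \qed

\section{Sharpness of Theorem \ref{pinned} - Subspaces over a subfield}\label{sharp}

The following construction is essentially that of Murphy and Petridis (\cite{MP19}). Let $q=r^3$, where $r\equiv1\pmod4$ is a prime power, and choose $i\in\F_r$ with $i^2=-1$. Let $W$ be a two-dimensional $\F_r$-subspace of $\F_q$ and let $E=W\times W$, so that $|E|=q^{4/3}$.

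Each distance has the form $(a+ic)(a-ic)$ with $a,c\in W$, and so is a product of two elements of $W$. Since $W$ is a union of $r+1$ one-dimensional $\F_r$-subspaces, these products lie in at most $\binom{r+2}2$ one-dimensional $\F_r$-subspaces of $\F_q$. Hence
$$|\Delta(E)|\le1+(r-1)\binom{r+2}2<\frac q2+q^{2/3}.$$
Thus the constant $\frac12$ in Theorem \ref{pinned} is optimal, even without pins.

\begin{thebibliography}{99}

\bibitem{BHIPR} M. Bennett, D. Hart, A. Iosevich, J. Pakianathan and M. Rudnev, {\it Group actions and geometric combinatorics in $\F_q^d$}, Forum Math. \textbf{29} (2017), 91--110.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, {\it A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{CEHIK} J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh, {\it Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and sum-product estimates}, Math. Z. \textbf{271} (2012), 63--93; arXiv:0903.4218.

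\bibitem{HLR} B. Hanson, B. Lund and O. Roche-Newton, {\it On distinct perpendicular bisectors and pinned distances in finite fields}, Finite Fields Appl. \textbf{37} (2016), 240--264.

\bibitem{IR} A. Iosevich and M. Rudnev, {\it Erd\H os distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{LSZ} B. Lund, A. Sheffer and F. de Zeeuw, {\it Bisector energy and few distinct distances}, Discrete Comput. Geom. \textbf{56} (2016), 337--356.

\bibitem{MP16} B. Murphy and G. Petridis, {\it A point-line incidence identity in finite fields, and applications}, arXiv:1601.03981 (2016).

\bibitem{MP19} B. Murphy and G. Petridis, {\it An example related to the Erd\H os-Falconer question over arbitrary finite fields}, arXiv:1905.05634 (2019).

\bibitem{MPPRS} B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens, {\it On the pinned distances problem in positive characteristic}, J. London Math. Soc. \textbf{105} (2022), 469--499.

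\bibitem{PSTX} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, {\it Quadratic distances in even dimensions over prime fields}, arXiv:2610.01795 (2026).

\bibitem{PX} T. Pham and B. Xue, {\it Sharp spherical extension theorem in $\F_q^{2m}$ and applications}, arXiv:2609.39876 (2026).

\bibitem{W} T. Wolff, {\it Decay of circular means of Fourier transforms of measures}, Internat. Math. Res. Notices (1999), no. 10, 547--567.

\bibitem{Z} T. Zhang, {\it A Delsarte linear programming approach to the Erd\H os-Falconer distance problem over finite fields}, arXiv:2606.29965 (2026).

\end{thebibliography}

\end{document}
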